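\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\Gr}{\mathsf{Grid}}
\newcommand{\age}{\mathsf{age}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\col}{\mathsf{collapse}}
\newcommand{\rew}{\mathsf{rew}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\cons}{\mathbin{::}}
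\newcommand{\EXP}{\textsc{ExpTime}}

\title{Deciding Emptiness of Timed Higher-Order Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pushdown automata whose stack symbols carry real-valued ages have a decidable
emptiness problem. We study the same extension of higher-order and collapsible
pushdown automata, the machine models of higher-order recursion, in which
copying a stack also copies its time-stamps. For every order $n\geq2$ we classify
emptiness by the comparisons that guards may use. The problem is
$n$-\EXP-complete if stack ages are bounded only from above, if they are bounded
only from below, or if no guard is strict. In every other case it is undecidable,
already at order~$2$. The main step towards decidability is that each run has a
retiming which makes all stored ages as small as possible at once, and another
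which makes them as large as possible. Both can be tracked by a finite monoid.
We also classify emptiness within a time bound, where one more case becomes
decidable.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} describe real-time systems with finite control. To
describe recursive programs one adds a stack. If only the control has clocks, the
region construction still applies~\cite{BER95}. Abdulla, Atig and
Stenman~\cite{AAS12} gave each stack symbol an age of its own, and proved that
emptiness remains decidable and is \EXP-complete. Independently of this line of
work, verification of untimed programs has been extended to higher-order
recursion~\cite{Ong06}. The corresponding machines are collapsible pushdown
automata~\cite{HMOS08}, whose storage is a stack of stacks, nested to a depth
called the order.

In this paper we ask whether timed stacks remain decidable at higher orders. The
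question arises as soon as a closure can capture a time-stamp and consult it each
time it is called. The known arguments at order~$1$ rely on the timing constraints
of the stack being well nested. Clemente and Lasota~\cite{CL15} use this to move
the ages from the stack into finitely many clocks. Akshay, Gastin and
Krishna~\cite{AGK18} use it to bound the tree-width of the graph of constraints of
a run. A higher-order stack copies time-stamps and can read them in the order of
their creation, so the nesting is lost.

Our contributions are as follows. We first show that for \emph{one-sided} age
guards the shape of the constraint graph does not matter. Fix how the steps of a
run are placed relative to the clocks. Among all timings with this placement,
one minimizes the time between every two steps, as far as integer comparisons can
tell, and one maximizes it. A system that only checks deadlines on its stack may
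always use the first, and a system that only checks minimal delays may always use
the second. The clocks themselves may have arbitrary guards. In both timings the
stored ages evolve by the action of a finite monoid of exponential size.

Next, we show that an untimed collapsible automaton can simulate such an action on
all its symbols while touching only the top one. This gives decidability at every
order for one-sided age guards, and also for systems without strict guards. The
resulting $n$-\EXP{} bound is optimal.

We then prove that these are the only decidable cases. If ages can be bounded on
both sides and any strict comparison is available, an order-$2$ automaton can use
the current time as a second pointer into its stack. This suffices to encode Post's
correspondence problem. Each stack symbol is tested from one side only, so
forbidding punctual age guards does not help. Finally, we give the corresponding
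classification for runs of bounded duration.

We know of no earlier treatment of timed stacks above order~$1$, and we have not
seen the question posed in print. The closest result is due to Murawski, Ramsay
and Tzevelekos~\cite{MRT17}: reachability is undecidable for order-$2$ pushdown
automata that store data and compare them with registers. Our automata can neither
load a stored time-stamp nor compare two of them directly. Several of our
ingredients have predecessors. We view runs as graphs of timing constraints,
as in~\cite{AGK18}. Rounding to integers for non-strict guards goes back
to~\cite{HMP92}. Postponing the aging of stack symbols is used at order~$1$
in~\cite{AAS12,AAS12b}, and matching events at a fixed time distance is the device
of the undecidability proof in~\cite{AD94}. One-sided constraints are known to
simplify timed logics~\cite{AFH96,KMMP23}, where it suffices to keep the most
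demanding of the pending obligations. That argument does not apply directly here,
because the higher-order stack decides which time-stamps will be tested and when.

\section{Graphs for runs with higher-order timed stacks}
\label{sec:model}

\subsection{Preliminaries: collapsible pushdown automata}

We use the presentation of~\cite{BCHS12}, in which a link is a stack. Fix an order
$n\geq1$ and a set of labels. A \emph{$0$-stack} is a label, possibly together
with a \emph{link}, which is a $k$-stack for some $2\leq k\leq n$. For
$1\leq k\leq n$, a \emph{$k$-stack} is a finite sequence of $(k-1)$-stacks, which
must be nonempty if $k\geq2$. All these objects are finite. We write $s'\cons s''$
for the $k$-stack with top element $s'$ and remainder $s''$. A nonempty $n$-stack
has a top $k$-stack for each $0\leq k\leq n$. Writing the top $k$-stack as
$s'\cons s''$, the operations are the following.
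\begin{itemize}
\item $\pop_k$, for $k\geq1$, replaces it by $s''$, which must be nonempty.
\item $\cpy_k$, for $k\geq2$, replaces it by $s'\cons s'\cons s''$.
\item $\push_\lambda$ puts the label $\lambda$ on the top $1$-stack. The variant
  $\push^k_\lambda$, for $k\geq2$, gives the new label the link $s''$.
\item $\col_k$ replaces the top $k$-stack by the link of the top label, which must
  be a nonempty $k$-stack.
\item $\rew_\lambda$ replaces the top label by $\lambda$ and keeps its link.
\end{itemize}
An order-$n$ \emph{collapsible pushdown automaton} (CPDA) is a nondeterministic
finite automaton with $\varepsilon$-moves and an $n$-stack over a finite set of
labels. A transition inspects the top label and performs at most one operation.
Acceptance is by final state. For fixed $n$, emptiness of order-$n$ CPDA is in
$(n-1)$-\EXP, where $0$-\EXP{} means polynomial time~\cite{HMOS08,BCHS12}.

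\subsection{Adding time}

\begin{definition}
An order-$n$ \emph{timed CPDA} $\A$ is an order-$n$ CPDA with stack alphabet
$\Gamma$ and a finite set $X$ of clocks. Each transition also has a conjunction of
\emph{clock guards} $x\bowtie c$, a conjunction of \emph{age guards}
$\age\bowtie c$, and a set $Y\subseteq X$ of clocks to reset. Here $x\in X$,
${\bowtie}\in\{<,\leq,\geq,>\}$, and $c\in\mathbb{N}$ is written in binary.
\end{definition}

The labels are now pairs of a symbol in $\Gamma$ and a real age. Initially the
stack holds one symbol, and its age and all clocks are $0$. A step first chooses a
delay $d\geq0$ and adds it to all clocks and all ages, including those inside
links. It then checks the top symbol and the guards of a transition, where $\age$
denotes the age of the top symbol. Finally it performs the stack operation and the
resets. A pushed symbol has age $0$, rewriting keeps the age, and a copy has the
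age of its original. The \emph{untimed language} of $\A$ consists of the input
words read by accepting runs.

A \emph{type} is a pair $(G,S)$ of subsets of $\{<,\leq,\geq,>\}$ with
$\{\leq,\geq\}\subseteq G$. An automaton has this type if its clock guards use
comparisons from $G$ and its age guards use comparisons from $S$. We consider
three conditions:
\[
\text{(U)}\ \ S\subseteq\{<,\leq\},\qquad
\text{(L)}\ \ S\subseteq\{\geq,>\},\qquad
\text{(C)}\ \ G\cup S\subseteq\{\leq,\geq\}.
\]

\begin{theorem}\label{thm:main}
Fix $n\geq2$ and a type $(G,S)$.
\begin{enumerate}
\item If (U), (L) or (C) holds, then the untimed language of an order-$n$ timed
  CPDA of this type is effectively the language of an order-$n$ CPDA, and
  emptiness is $n$-\EXP-complete.
\item Otherwise emptiness is undecidable, already for automata of order $2$
  without links, with three clocks and constants at most $3$.
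\end{enumerate}
\end{theorem}

Part~1 is proved in Sections~\ref{sec:extremal} and~\ref{sec:untime}, and part~2 in
Section~\ref{sec:undec}. Throughout, $M$ is the largest constant of $\A$. Unless
stated otherwise, $X$ contains a clock $z$ that every transition resets. Such a
clock can always be added.

\subsection{Timing graphs}

A \emph{path} is a sequence of transitions $\delta_1\cdots\delta_N$ that can be
executed from the initial configuration when all guards are ignored. The path
determines at which step each stack symbol was originally pushed, and at which
step each clock was last reset. We count the initial configuration as step $0$. So
each guard $x\bowtie c$ or $\age\bowtie c$ of $\delta_j$ refers to a step $i<j$.
We draw it as an edge from $i$ to $j$ with label ${\bowtie}\,c$, and call the
result the \emph{timing graph} of the path.

A \emph{timing} is a sequence of reals $0=t_0\leq t_1\leq\dots\leq t_N$. It
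\emph{realizes} the path if $t_j-t_i\bowtie c$ for every edge. Runs are exactly
paths together with timings that realize them.

For example, an order-$2$ automaton can push $m$ symbols and repeat
$\cpy_2;\pop_1$ until they are gone from the top $1$-stack. Repeating $\pop_2$ then
exposes them from oldest to youngest. If it tests their ages, the timing graph has
$m$ pairwise crossing edges.

\begin{lemma}\label{lem:normal}
A realizable path has a realization whose delays are at most $M+1$. Under (C), it
has one whose delays are also integers.
\end{lemma}

\begin{proof}
Under (C), first replace each $t_j$ by $\lfloor t_j\rfloor$. The floor function is
non-decreasing and commutes with adding integers, so it preserves
$t_j\leq t_i+c$ and $t_j\geq t_i+c$. Next, shorten each delay greater than $M+1$
to $M+1$. An edge that spans a shortened delay has duration greater than $M$ before
and after the change. The other edges keep their durations.
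\end{proof}

\section{Extremal timings}
\label{sec:extremal}

The goal of this section is to construct the two extremal timings. The stack plays
no role here: only the reset sets $Y_1,\dots,Y_N$ of the path are used.

\subsection{Positions relative to the clocks}

Let $v$ be a clock valuation with $v(z)=0$. Put
$\Gr(v)=\bigcup_{x\in X}(v(x)+\Z)$, and let $p$ be the number of its points in
$[0,1)$, so that $1\leq p\leq|X|$. Enumerate this set as
$\dots<g_{-1}<g_0=0<g_1<\cdots$. The \emph{position} of a real $a$ is
\[
\pos_v(a)=\begin{cases}2q&\text{if }a=g_q,\\
2q+1&\text{if }g_q<a<g_{q+1}.\end{cases}
\]
The map $\pos_v$ is non-decreasing and satisfies $\pos_v(a+1)=\pos_v(a)+2p$.
Moreover,
\begin{equation}\label{eq:compare}
\text{if $a$ or $b$ lies in $\Gr(v)$, then}\quad
a\bowtie b\iff\pos_v(a)\bowtie\pos_v(b).
\end{equation}
In particular, $a\bowtie c$ iff $\pos_v(a)\bowtie2pc$ for every integer $c$.

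The \emph{profile} of $v$ consists of $p$ and the even numbers
$\pi(x)=\pos_v(v(x))$. The \emph{class} of a delay $d\geq0$ is the integer
$e=\pos_v(-d)\leq0$. Every integer $e\leq0$ is the class of some delay. By
\eqref{eq:compare}, the profile and the class determine the truth of clock guards:
\begin{equation}\label{eq:clock}
v(x)+d\bowtie c\iff\pi(x)\bowtie e+2pc.
\end{equation}

Given a profile, a class $e$ and a reset set $Y\ni z$, define
\[
H=(e+2p\Z)\cup\bigcup_{x\notin Y}(\pi(x)+2p\Z),\qquad
p'=|H\cap[0,2p)|,\qquad \cnt(r)=|H\cap[e,r)|.
\]
Define two maps on the integers $r\geq0$ by
\[
f^{\pm}(r)=\begin{cases}
2\,\cnt(r)-1&\text{if }r\notin H,\\
2\,\cnt(r)&\text{if $r\in H$ is even},\\
2\,\cnt(r)\pm1&\text{if $r\in H$ is odd}.
\end{cases}
\]

\begin{lemma}\label{lem:step}
Let $v$ have the given profile. For a delay $d$ of class $e$, let $v'$ be obtained
from $v+d$ by resetting $Y$.
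\begin{enumerate}
\item The set $\Gr(v')$ has $p'$ points in $[0,1)$, and for every $a\geq0$,
\[
f^-(\pos_v(a))\leq\pos_{v'}(a+d)\leq f^+(\pos_v(a)).
\]
\item The maps $f^\pm$ are non-negative and non-decreasing, and
  $f^\pm(r+2p)=f^\pm(r)+2p'$.
\item For every finite set $B$ of non-negative reals and either sign, some delay
  $d$ of class $e$ satisfies $\pos_{v'}(a+d)=f^\pm(\pos_v(a))$ for all $a\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\Gr(v')=E+d$, where
$E=(-d+\Z)\cup\bigcup_{x\notin Y}(v(x)+\Z)$. An even position belongs to a single
real. An odd position belongs to an open interval of length at most $1$, which
contains at most one point of $E$. Hence $\pos_v$ is an increasing bijection from
$E$ onto $H$. This gives the value of $p'$.

Let $a\geq0$ and $r=\pos_v(a)$, and put $k=|E\cap[-d,a)|$. By definition,
$\pos_{v'}(a+d)$ is $2k$ if $a\in E$, and $2k-1$ otherwise. If $r\notin H$, then
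$a\notin E$ and $k=\cnt(r)$. If $r\in H$ is even, then $a\in E$ and $k=\cnt(r)$. If
$r\in H$ is odd, let $g$ be the point of $E$ with position $r$. Then
\begin{equation}\label{eq:three}
\pos_{v'}(a+d)=2\,\cnt(r)-1,\quad 2\,\cnt(r),\quad\text{or}\quad 2\,\cnt(r)+1,
\end{equation}
according as $a<g$, $a=g$, or $a>g$.

2. If $r>e$, then $\cnt(r)\geq1$. Otherwise $r=e=0$ and $f^\pm(r)=0$. So the maps
are non-negative. Let $r<r'$. If $r\notin H$, then
$f^+(r)=2\,\cnt(r)-1\leq2\,\cnt(r')-1$. If $r\in H$, then
$\cnt(r')\geq\cnt(r)+1$, and again $f^+(r)\leq2\,\cnt(r')-1$. In both cases
$f^+(r)\leq f^-(r')$, which gives monotonicity. The last statement follows from
$H+2p=H$ and $\cnt(r+2p)=\cnt(r)+p'$.

3. If $e$ is even, then $H$ has no odd element and $f^-=f^+$. If $e$ is odd, then
$I=\pos_v^{-1}(e)$ is an open interval of negative reals, and it contains finitely
many points of $B+\Z$. For the sign $-$, choose $-d\in I$ greater than all of them.
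Whenever $a\in B$ has an odd position in $H$, we then have $a<g$ in
\eqref{eq:three}. For the sign $+$, choose $-d\in I$ smaller than all of them.
\end{proof}

For instance, let $X=\{z\}$ and $e=-1$. Then $p=1$, and the class $e$ consists of
the delays in $(0,1)$. We get $f^-(1)=1$ and $f^+(1)=3$. Indeed, a sufficiently
short delay keeps all stored ages from $(0,1)$ below $1$, and a sufficiently long
one takes all of them above $1$.

\subsection{Positions along a path}

The two maps $f^\pm$ agree on even numbers. So Lemma~\ref{lem:step} determines the
profile of $v'$: it consists of $p'$, the value $0$ for $x\in Y$, and the value
$f^-(\pi(x))$ for $x\notin Y$. Consequently a path and a sequence of classes
$e_1,\dots,e_N\leq0$ determine profiles $(p_j,\pi_j)$ for $0\leq j\leq N$ and maps
$f_j^\pm$ for $1\leq j\leq N$. For $0\leq i\leq j\leq N$, put
\[
r^\pm(i,j)=(f_j^\pm\circ\dots\circ f_{i+1}^\pm)(0).
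\]
Given a timing, we write $v_j$ for the clock valuation after step $j$.

\begin{theorem}\label{thm:extremal}
Fix a path and classes $e_1,\dots,e_N\leq0$. Every timing with these classes
satisfies
\[
r^-(i,j)\leq\pos_{v_j}(t_j-t_i)\leq r^+(i,j)\qquad\text{for all }i\leq j.
\]
One such timing attains all the lower bounds, and one attains all the upper bounds.
\end{theorem}

\begin{proof}
We use induction on $j$. For $i=j$ all three numbers are $0$. The inequalities
pass from $j$ to $j+1$ by parts~1 and~2 of Lemma~\ref{lem:step}. To construct an
extremal timing, choose the delay after step $j$ by part~3, with
$B=\{t_j-t_i\mid i\leq j\}$.
\end{proof}

We can now test realizability without real numbers. Use the sign $+$ under (L),
and the sign $-$ under (U) or (C). If several conditions hold, fix one of them. Call
the classes $e_1,\dots,e_N$ \emph{admissible} if, for every step $j$:
\begin{itemize}
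\item $-2p_{j-1}(M+1)\leq e_j\leq0$, and $e_j$ is even under (C);
\item $\pi_{j-1}(x)\bowtie e_j+2p_{j-1}c$ for each clock guard $x\bowtie c$ of
  $\delta_j$;
\item $r^\pm(i,j)\bowtie2p_jc$ for each age guard $\age\bowtie c$ of $\delta_j$,
  where $i$ is the step to which it refers.
\end{itemize}

\begin{proposition}\label{prop:admissible}
Under (U), (L) or (C), a path is realizable iff it has admissible classes.
\end{proposition}

\begin{proof}
Given admissible classes, take the extremal timing of the chosen sign. It satisfies
the clock guards by \eqref{eq:clock} and the age guards by \eqref{eq:compare}.

Conversely, take the classes of a realization from Lemma~\ref{lem:normal}. The
first two requirements hold, and $\pos_{v_j}(t_j-t_i)\bowtie2p_jc$ for each age
guard. Under (U) this inequality is an upper bound, so it also holds for the
smaller number $r^-(i,j)$. Under (L) it is a lower bound, so it holds for
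$r^+(i,j)$. Under (C) all classes are even, hence $f_j^-=f_j^+$ for every $j$, and
$r^-(i,j)$ equals the actual position.
\end{proof}

\section{Untimed automata for timed stacks}
\label{sec:untime}

To check admissibility, an automaton has to apply $f_j^\pm$ to every stored
position at step $j$. We first show that global updates of this kind can be
eliminated.

\subsection{Postponing global updates}

Let $A$ be a finite set, let $a_0\in A$, and let $\Mon$ be a monoid of maps
$A\to A$. For a stack $s$ with labels in $\Gamma\times A$ and $m\in\Mon$, let
$m\cdot s$ be the result of applying $m$ to the second component of every label,
including those inside links. An \emph{aging CPDA} has labels in $\Gamma\times A$.
Each transition names some $m\in\Mon$, replaces the stack $s$ by $m\cdot s$,
inspects the top label, and performs at most one operation. The initial label and
all pushed labels have second component $a_0$, and rewriting keeps the second
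component.

\begin{lemma}\label{lem:lazy}
For fixed $n$, an order-$n$ aging CPDA can be converted into an order-$n$ CPDA with
the same language, in time polynomial in its size, $|A|$ and $|\Mon|$.
\end{lemma}

\begin{proof}
The new labels have the form $(\gamma,a,m_*,m_1,\dots,m_n)$, with all $m$'s in
$\Mon$. Informally, $m_k$ is an update still owed to the remainder of the enclosing
$k$-stack, and $m_*$ is an update still owed to the link. Formally, we define a
decoding $D$. It maps empty stacks to empty stacks. It maps a $0$-stack with the
above label to the label $(\gamma,a)$, with link $m_*\cdot D(u)$ if the original
has a link $u$. For a $k$-stack,
\[
D(s'\cons s'')=D(s')\cons(m_k\cdot D(s'')),
\]
where $m_k$ is taken from the top label of $s'$. The decoding of a $k$-stack
ignores the components $m_{k+1},\dots,m_n$ of its top label. Two facts follow by
induction on the order.
\begin{enumerate}
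\item[(a)] Let $s$ be a nonempty $k$-stack. Obtain $s^{[m]}$ by changing, in its top
  label, $a$ to $m(a)$ and each $m_i$ with $i\in\{*,1,\dots,k\}$ to $m\circ m_i$.
  Then $D(s^{[m]})=m\cdot D(s)$.
\item[(b)] If $s$ is the top $k$-stack of an $n$-stack, then $D(s)$ is the top
  $k$-stack of its decoding. Suppose $s$ is replaced by a nonempty $k$-stack
  $\hat s$ whose top label has the same components $m_{k+1},\dots,m_n$. The only
  effect on the decoding is to replace $D(s)$ by $D(\hat s)$.
\end{enumerate}

We start with identity maps in the initial label, and maintain that the stack
decodes to the stack of the aging automaton. By (a) with $k=n$, a global update
is one rewriting of the top label. The top label of the decoding can be read
directly, and $\rew$ changes only $\gamma$. For the other operations, store the
current top label $(\gamma,a,m_*,m_1,\dots,m_n)$ in the control, and let
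$s'\cons s''$ be the top $k$-stack.
\begin{itemize}
\item For $\pop_k$, perform $\pop_k$. Rewrite the top label so that $s''$ becomes
  $(s'')^{[m_k]}$ and the last $n-k$ components are the stored
  $m_{k+1},\dots,m_n$. The top $k$-stack now decodes to $m_k\cdot D(s'')$, which is
  the remainder of $D(s'\cons s'')$.
\item For $\col_k$, do the same with the link in place of $s''$ and $m_*$ in place
  of $m_k$.
\item For $\cpy_k$, perform $\cpy_k$ and set $m_k$ to the identity in the new top
  label. The top $k$-stack now decodes to $D(s')\cons D(s'\cons s'')$.
\item For $\push^k$ of a symbol $\gamma'$, perform $\push^k$ with the label
  $(\gamma',a_0,m_k,\mathrm{id},m_2,\dots,m_n)$. Its link decodes to
  $m_k\cdot D(s'')$, as required, and the $1$-stack below it decodes as before. For
  a push without a link, use the same label with the identity as third component.
\end{itemize}
In each case (b) shows that nothing else changes. Decoding preserves the shape of a
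stack, so an operation is enabled on one side iff it is enabled on the other. There
are $|\Gamma||A||\Mon|^{n+1}$ labels, which gives the size bound.
\end{proof}

\subsection{The upper bound}

Let $\A$ satisfy (U), (L) or (C). Put $A=\{0,\dots,M+1\}\times\{0,\dots,2|X|-1\}$
and $a_0=(0,0)$. Relative to a number $p$, the \emph{code} of a position $r\geq0$ is
\[
\bigl(\min(\lfloor r/2p\rfloor,M+1),\ r\bmod2p\bigr)\in A.
\]
The code and $p$ determine how $r$ compares with any integer at most $2pM$.

Let $\Mon$ consist of the maps
\[
(k,\rho)\longmapsto\bigl(\min(k+\alpha(\rho),M+1),\ \beta(\rho)\bigr),
\]
where $(\alpha,\beta)$ is any function from $\{0,\dots,2|X|-1\}$ to $A$. This set
contains the identity and is closed under composition. It has at most $|A|^{2|X|}$
elements. By part~2 of Lemma~\ref{lem:step}, each $f^\pm$ acts on codes as an
element of $\Mon$. Namely, for $\rho<2p$ let $(\alpha(\rho),\beta(\rho))$ be the
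code of $f^\pm(\rho)$ relative to $p'$, and choose the other values arbitrarily.

We build an aging CPDA $\B$. Its control holds the state of $\A$, the number $p$,
and the codes of the numbers $\pi(x)$. To simulate a transition, $\B$ guesses a
class $e$ in the range allowed by admissibility and checks the clock guards by
\eqref{eq:clock}. The set $H$ depends on the $\pi(x)$ only modulo $2p$, so $\B$ can
compute $p'$, the next coded profile, and the action of $f^\pm$. It applies this
action to the stack, checks each age guard by comparing the top code with $2p'c$,
and performs the stack operation.

After step $j$, a symbol originally pushed at step $i$ carries the code of
$r^\pm(i,j)$. So the runs of $\B$ are exactly the paths of $\A$ with admissible
classes. By Proposition~\ref{prop:admissible}, $\B$ accepts the untimed language of
$\A$. The sizes of $\B$, $A$ and $\Mon$ are at most exponential in the size of
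$\A$. Lemma~\ref{lem:lazy} gives an equivalent order-$n$ CPDA of exponential size,
whose emptiness is decided in $n$-fold exponential time.

\subsection{The lower bound}

Engelfriet~\cite{Eng91} proved that nondeterministic Turing machines with
polynomial work space and an auxiliary order-$n$ pushdown store accept exactly the
languages in $n$-\EXP. Given such a machine and an input, we keep the input and the
head positions in the control, use the stack without age guards, and store the work
tape as polynomially many bits.

Each bit has a clock $x$. Between simulated steps, $x=0$ represents $0$ and
$x\geq1$ represents $1$. A step begins with a delay of exactly $1$, enforced by
$z\geq1\wedge z\leq1$. Its remaining transitions have the guard $z\leq0$. Each bit
can now be read by testing $x\leq1$ or $x\geq2$. The automaton reads the bits under
the head and simulates a move. It then goes through all bits and resets exactly the
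clocks whose new value should represent $0$. This is a polynomial reduction to
automata that belong to every type, and it completes the proof of
Theorem~\ref{thm:main}(1).

\section{Two-sided age guards}
\label{sec:undec}

Suppose that none of (U), (L), (C) holds. Then $S$ contains comparisons
${\rhd}\in\{\geq,>\}$ and ${\lhd}\in\{\leq,<\}$, which we can choose so that one of
the following applies:
\begin{enumerate}
\item[(i)] at least one of $\rhd,\lhd$ is strict;
\item[(ii)] both are non-strict, and $G$ contains $>$;
\item[(iii)] both are non-strict, and $G$ contains $<$.
\end{enumerate}
We reduce from Post's correspondence problem~\cite{Post46}: given morphisms
$\mu,\nu\colon J^*\to\Theta^*$, is there $w\in J^+$ with $\mu(w)=\nu(w)$? Our
automata have order $2$ and no links. We write $\wait$ for a transition that does
nothing but allows a delay. Every other transition is \emph{urgent}, meaning that
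it has the guard $z\leq0$.

\subsection{Using time as a pointer}

A \emph{cell} with letter $a\in\Theta\uplus\{\#,\$\}$ consists of a symbol $L_a$
with a symbol $R_a$ directly above it. A \emph{list} for $u\in\Theta^*$ is a block
of consecutive cells $C_0,\dots,C_m$ in the top $1$-stack whose letters, from bottom
to top, spell $\#u\$$. The symbols of a list also carry a common color, $0$ or $1$.
The color of the \emph{current} list is kept in the control, and no symbol above
this list has its color. Thus the automaton can \emph{descend} to a
nondeterministically chosen cell of the current list. It pops symbols, never popping
an $L_\#$ of that color, and stops at an $R_a$ of that color.

Let $\ell_k$ and $r_k$ be the times at which the two symbols of $C_k$ were pushed.
Then $\ell_0\leq r_0\leq\ell_1\leq\dots\leq r_m$. The list is \emph{separated} if
$r_k<\ell_{k+1}$ for all $k<m$. A time $t$ \emph{points to $C_k$ at offset $c$} if
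\[
t-r_k\lhd c\quad\text{and}\quad t-\ell_k\rhd c.
\]
We use three macros.
\begin{itemize}
\item $\test_c$: perform $\pop_1$ with guard $\age\lhd c$, then $\pop_1$ with guard
  $\age\rhd c$.
\item $\start_c$: $\cpy_2$; descend to the cell $\#$; $\wait$; $\test_c$; $\pop_2$.
\item $\nxt_c(a)$, for $a\neq\#$: $\cpy_2$; descend to a cell with letter $a$;
  $\cpy_2$; $\pop_1$; $\pop_1$; $\test_c$; $\pop_2$; $\wait$; $\test_c$; $\pop_2$.
\end{itemize}
The last two macros restore the stack, apart from aging. The macro $\start_c$ can
end at exactly those times, not earlier than its beginning, that point to $C_0$.
The macro $\nxt_c(a)$ can begin at time $t$ and end at time $t'\geq t$ iff, for some
cell $C_k$ with letter $a$, the time $t$ points to $C_{k-1}$ and the time $t'$
points to $C_k$. All of this is at offset $c$.

A \emph{scan of $a_1\cdots a_h\in\Theta^*$ at offset $c$} executes
\[
\start_c,\ \nxt_c(a_1),\ \dots,\ \nxt_c(a_h),\ \nxt_c(\$).
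\]
Between these macros it may execute urgent transitions that preserve the current
list.

\begin{claim}\label{cl:scan}
Suppose that (i) holds or that the current list for $u$ is separated. In a
successful scan, the macro number $k$, counting from $0$, ends at a time that points
to $C_k$. In particular, the scanned word is $u$.
\end{claim}

\begin{proof}
If a time $t$ points to both $C_k$ and $C_{k'}$ with $k<k'$, then
$t\leq r_k+c\leq\ell_{k'}+c\leq t$. Either hypothesis makes one of these
inequalities strict. So a time points to at most one cell. The claim holds for
$\start_c$. If macro $k$ ends at a time pointing to $C_k$, then macro $k+1$ begins
at the same time, and so it must descend to $C_{k+1}$.
\end{proof}

\subsection{The reduction}

The automaton works in three phases.
\begin{enumerate}
\item It creates a list for a guessed word $u\in\Theta^*$.
\item It guesses $w\in J^+$ and pushes its letters above the list, with the first
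  letter on top.
\item It performs $\cpy_2$, scans $\mu(w)$ at offset $2$, and performs $\pop_2$. To
  generate $\mu(w)$, it pops the letters $i$ of $w$ one by one, and calls
  $\nxt_2(a)$ for the successive letters $a$ of $\mu(i)$. It then does the same for
  $\nu(w)$ at offset $3$, and accepts.
\end{enumerate}
We will ensure that the list is separated in cases (ii) and (iii). By
Claim~\ref{cl:scan}, acceptance then implies $\mu(w)=u=\nu(w)$. It remains to
describe phase~1 and to show that a solution yields an accepting run.

\paragraph{Cases (i) and (ii).}
The automaton pushes the symbols of the list, with a $\wait$ before each one. In
case (ii) these waits have the guard $z>0$, so the list is separated. Given a
solution $w$, put $u=\mu(w)$ and push the list at strictly increasing times in
$(0,1)$. The time $(\ell_k+r_k)/2+c$ points to $C_k$ at offset $c$. Using these
times, the first scan succeeds during $(2,3)$ and the second during $(3,4)$. Note
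that the accepting run has duration less than $4$.

\paragraph{Case (iii).}
Here we separate one new cell at a time. Both symbols of a cell are now pushed at
the same instant. We use two more clocks $y,y'$ and a macro $\mathsf{append}$, which
is called immediately after a cell has been pushed:
\begin{center}
reset $y$;\quad $\wait$;\quad push a cell $\$$ and reset $y'$;\quad $\wait$;\quad
check $y\geq1\wedge y'<1$.
\end{center}
If the two cells are pushed at times $s$ and $s'$, the check forces $s<s'$.
Conversely, if $s<s'\leq s+1$, the check succeeds at time $s+1$.

Phase~1 pushes a cell $\#$ and calls $\mathsf{append}$. This creates a separated
list. It then performs any number of \emph{rounds}. A round scans the current list
at offset $2$, guessing its letters. After each macro of the scan it pushes a cell
of the opposite color. The first such cell has letter $\#$, and the others have
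arbitrary letters from $\Theta$. The round ends with $\mathsf{append}$, in the new
color, and the new list becomes current.

By Claim~\ref{cl:scan}, the new cell pushed after macro $k$ has its time in
$[\ell_k+2,r_k+2]$, where $\ell_k,r_k$ refer to the old list. These intervals are
disjoint, and $\mathsf{append}$ separates the last cell. Hence every list is
separated.

Given a solution $w$, put $u=\mu(w)$ and $K=|u|+2$. Perform $|u|$ rounds, choosing
the letters of $u$ in the last one. For $0\leq j\leq|u|$, list number $j$ has cells
$C_0,\dots,C_{j+1}$, and we push $C_k$ at time $2j+k/K$. The check of its
$\mathsf{append}$ takes place at time $2j+1+j/K$. This is before time $2j+2$, when
its scan at offset $2$ reaches $C_0$. That scan ends before time $2j+3$. So all rounds
succeed, and so do the two scans of phase~3. This completes the proof of
Theorem~\ref{thm:main}(2). \qed

\medskip
In this reduction ages are tested only by $\pop_1$, as in~\cite{AAS12}. The symbols
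$L_a$ receive only lower bounds, and the symbols $R_a$ only upper bounds. At
order~$3$, case (i) does not even need the clock $z$.

\begin{proposition}\label{prop:three}
In case (i), emptiness is undecidable for order-$3$ automata without links and
without clocks.
\end{proposition}

\begin{proof}
The automaton guesses $w\in J^+$. For each letter $i$ of $w$ in turn, it pushes
$\mu(i)$ in red and $\nu(i)$ in blue. It then pushes an end marker.

A first pass checks that the blue word is a scattered subword of the red word. It
repeats $\cpy_2;\pop_1$ until the initial symbol is on top. It then repeats $\pop_2$
until the end marker is on top again, which exposes the letters from bottom to top.
Whenever a blue letter $a$ is exposed, the automaton performs $\cpy_3$, repeats
$\pop_2$ until it sees the end marker, and pops down to some red $a$. It tests
$\age\lhd1$, in a later transition tests $\age\rhd1$, and performs $\pop_3$.

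Suppose that consecutive visits choose red letters pushed at times $s$ and $s'$. Let
$t$ be the time of the last test of the first visit, and $t'$ the time of the first
test of the second. Then $s+1\leq t\leq t'\leq s'+1$, and one inequality is strict.
So $s<s'$, and the second letter lies above the first. A second pass exchanges the
colors and uses the constant $2$. If both passes succeed, each of $\mu(w)$ and
$\nu(w)$ is a subword of the other, so they are equal.

Conversely, let $\mu(w)=\nu(w)$. Push the letters at distinct times in $(0,1)$, and
let the $k$-th visit of a pass choose the $k$-th letter of the other color. If this
letter was pushed at time $s$ and the pass uses the constant $c$, perform the two
tests just before and just after time $s+c$.
\end{proof}

\section{Runs of bounded duration}
\label{sec:bounded}

In the \emph{time-bounded} problem we are also given an integer $T\geq1$ in binary,
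and we ask for an accepting run with $t_N\leq T$. Case (iii) above used an unbounded
amount of time. We now show that this was necessary.

\begin{theorem}\label{thm:bounded}
Fix $n\geq2$ and a type $(G,S)$. The time-bounded problem is in $n$-\EXP{} if (U) or
(L) holds, or if $S\subseteq\{\leq,\geq\}$ and $G\subseteq\{<,\leq,\geq\}$.
Otherwise it is undecidable, already at order $2$ with one clock and $T=4$.
\end{theorem}

\begin{proof}
The types not listed fall under case (i) or (ii) of Section~\ref{sec:undec}, which
gives undecidability. The time bound can be enforced with a new clock that is never
reset and a non-strict guard. So Theorem~\ref{thm:main} covers (U), (L) and (C). It
remains to treat automata whose only strict guards are clock guards $x<c$. Put
$K=1+|X|T$. We show that a path with a realization of duration at most $T$ has one
with all times in $\frac1K\Z$.

For each integer $m$ with $1\leq m\leq t_N$, let $j_m$ be the first step with
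$t_{j_m}\geq m$. For each clock $x$, let $i(m,x)$ be the last step before $j_m$ that
resets $x$, or $0$ if there is none. The union of $\Z$ and all sets
$t_{i(m,x)}+\Z$ has at most $K$ points in $[0,1)$. Enlarge it to a set $\Phi=\Phi+1$
with exactly $K$ points in $[0,1)$, enumerated as
$\dots<\varphi_{-1}<\varphi_0=0<\varphi_1<\cdots$. Define $h(t)=q/K$ for
$\varphi_q\leq t<\varphi_{q+1}$. The map $h$ is non-decreasing, fixes $0$, and
commutes with adding integers. So the timing $(h(t_j))_j$ satisfies all non-strict
guards and the time bound.

Consider a strict constraint $t_j<t_i+c$ from a guard on $x$. Necessarily $c\geq1$.
It suffices to find a point of $\Phi$ in $(t_j,t_i+c]$, because then
$h(t_j)<h(t_i+c)=h(t_i)+c$. Put $m=\lfloor t_i\rfloor+c$. If $m>t_j$, then $m$ is
such a point. Otherwise $t_i<m\leq t_j$, and so $i<j_m\leq j$. The clock $x$ is not
reset strictly between steps $i$ and $j$. Hence $i=i(m,x)$, and $t_i+c$ is such a
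point.

Now multiply $T$ and all constants by $K$. Replace each resulting guard $x<Kc$ by
$x\leq Kc-1$, deleting the transition if $c=0$. The new instance has polynomial size
and satisfies (C). By the argument above, it has an accepting run within its time
bound whenever the original does. The converse follows by dividing all times by $K$.
\end{proof}

\section{Conclusion}

We have determined, for every order $n\geq2$, which comparisons a timed
higher-order pushdown automaton may use while keeping emptiness decidable, both in
unbounded and in bounded time. The decidable cases cost one exponential more than
the untimed problem. The construction of extremal timings does not depend on the
storage, and so it may be useful for other systems that keep unboundedly many
time-stamps.

Our classification assumes that clocks can be compared using $\leq$ and $\geq$. The
reduction at order $2$ needs this to forbid delays. Proposition~\ref{prop:three}
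shows that at order $3$ undecidability can arise without any clock. We do not know
whether emptiness is decidable at order $2$ with two-sided age guards, some of them
strict, and no clocks. It would also be interesting to study games on these systems,
where the choice of an extremal timing is no longer in the hands of one player.

\end{document}
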